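\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\CC}{\mathcal C}
\newcommand{\ID}{{\rm ID}}
\newcommand{\m}{\mathfrak m}

\newtheorem{theorem}{Theorem}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\parskip 1mm

\title[Finite simple images of fixed Lie type]{A short algorithm for the finite simple images of fixed Lie type of a finitely presented group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F10; Secondary 20D06, 20G40}

\begin{abstract}
Bridson, Evans, Liebeck and Segal proved that one can decide whether a finitely presented group has infinitely many quotients of a fixed Lie type, and list these quotients when there are finitely many. We give a short proof, in which the answer is read off from finitely many prime ideals of a ring of representations. A single algorithm serves for all types, including the Suzuki and Ree groups. It also applies to the classes of simple twisted groups, such as the groups ${\rm PSU}_n(q)$ with $n$ fixed, which were previously treated only for perfect groups.
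\end{abstract}

\maketitle

\section{Introduction}

Bridson and Wilton \cite{BW} showed that the existence of a nontrivial finite quotient of a finitely presented group is undecidable. In contrast, Plesken and Fabia\'nska \cite{PF} and Jambor \cite{J,J2} gave algorithms that find the quotients of type $A_1$ and, for two-generator groups, of types $A_2$ and ${}^2\!A_2$. Bridson, Evans, Liebeck and Segal \cite{BELS} then showed that an algorithm exists for each fixed Lie type. Our purpose is to give a simpler proof of their theorem.

We keep the notation of \cite{BELS}. Thus $X$ is an untwisted Lie type, ${}^d\!X(q)$ is the simple group of type ${}^d\!X$ over $\F_q$, where $d\in\{1,2,3\}$, and $\ID({}^d\!X(q))$ is its group of inner-diagonal automorphisms. The Suzuki and Ree types ${}^2\!B_2$, ${}^2G_2$, ${}^2\!F_4$ are included, and we call the other types \emph{ordinary}.

\medskip\noindent{\bf Definition } For a Lie type ${}^d\!X$, put
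\[
{\mathcal S}^d=\{{}^d\!X(q):\text{all }q\},\qquad
{\mathcal Y}^d=\{Y: {}^d\!X(q)\le Y\le \ID({}^d\!X(q))\text{ for some }q\}.
\]

\begin{theorem}\label{main}
Fix a Lie type ${}^d\!X$, and let $\CC$ be either ${\mathcal S}^d$ or ${\mathcal Y}^d$. There is an algorithm which, given a finite presentation of a group $G$, decides whether $G$ has infinitely many quotients in $\CC$, and lists them if it has only finitely many. In particular, it decides whether $G$ has any quotient in $\CC$.
\end{theorem}

The cases $\CC={\mathcal S}^1$ and $\CC={\mathcal Y}^d$ $(d>1)$ make up \cite[Theorem 2]{BELS}. For ${}^2\!A_n$, ${}^2\!D_n$ and ${}^2\!E_6$, the class ${\mathcal S}^2$ is handled in \cite{BELS} only when $G$ is perfect, and the general statement appears to be new. We also recover \cite[Theorem 4]{BELS}, which is an ingredient of the original proof but only a by-product of ours.

\begin{coroll}\label{twist}
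A finitely generated group with infinitely many quotients in ${\mathcal Y}^d$ has infinitely many quotients in ${\mathcal S}^1$.
\end{coroll}

The proof in \cite{BELS} classifies the subgroups that are irreducible on the composition factors of the adjoint module, and then counts homomorphisms using the effective model theory of finite fields. It needs strong approximation to separate untwisted from twisted quotients, and effective results on difference fields for the Suzuki and Ree groups. We use none of these. Instead we observe that a quotient of type ${}^d\!X$ gives a prime ideal, in a ring of representations of $G$, that is stable under the graph endomorphism. The minimal primes of the relevant kind are found by a short recursion. Each carries a linear image of $G$, and there are infinitely many quotients in $\CC$ precisely when one of these images is infinite.

Three general theorems are quoted: the Larsen--Pink theorem on finite subgroups of algebraic groups, Chebotarev's theorem, and (for the Suzuki and Ree groups only) Hrushovski's theorem that a dominant map agrees somewhere with a Frobenius map. No effective form of any of them is needed, nor is the classification of finite simple groups.

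\medskip\noindent{\bf Remarks } 1. Several of the ideas have precedents. The use of minimal primes of a ring of representations comes from \cite{PF,J,J2}, and the use of a first-order condition on invariant subspaces from \cite{BELS}. The recursion is a variant of the decomposition-intersection procedure of field arithmetic \cite{FJ}. Specialising so that a trace generates the residue field is familiar from work on strong approximation \cite{W,Pink}. Borisov and Sapir \cite{BS} constructed finite quotients from points at which a map agrees with a Frobenius map.

\noindent 2. As in \cite{BELS}, the algorithm can be made primitive recursive, and the characteristic can be prescribed; see Section \ref{comp}. A finite amount of data depending only on $X$ (the module $V$ and constant $c$ below) is built into the algorithm, and we do not make it explicit.

\noindent 3. The undecidability result for unbounded rank, \cite[Theorem 1]{BELS}, already has a half-page proof, and we do not revisit it.

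\section{Proof of Theorem \ref{main}}

Sections \ref{lie} and \ref{ring} reduce the problem to finitely many prime ideals. In Sections \ref{spec} and \ref{suz} we construct quotients from these primes, and Section \ref{ded} gives the algorithm.

\subsection{Groups of Lie type}\label{lie}

See \cite[\S\S1.15, 2.2]{GLS} for the standard facts in this section. Let $\hat X$ and $\bar X$ be the simply connected and adjoint Chevalley group schemes of type $X$. We regard $\bar X$ as a group of $l\times l$ matrices via the adjoint representation, where $l=\dim\bar X$. Put $H=\hat X$ if $\CC={\mathcal S}^d$ and $H=\bar X$ if $\CC={\mathcal Y}^d$, and let $\pi:H\to\bar X$ be the natural map. Write $\phi_r$ for the map raising coordinates to the $r$th power.

The type ${}^d\!X$ comes with an endomorphism $\theta$ of $\hat X$ and of $\bar X$, commuting with $\pi$. For an ordinary type, $\theta$ is a graph automorphism of order $d$, defined over $\Lambda=\Z$. For ${}^2\!B_2$, ${}^2G_2$, ${}^2\!F_4$ it is the special isogeny with $\theta^2=\phi_p$, defined over $\Lambda=\F_p$, where $p=2,3,2$ respectively. For a power $r>1$ of a prime $p$ (the prime just named, in the latter cases), let
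\[
H[r]=\{h\in H(\Fb):\theta(h)=\phi_r(h)\}.
\]
This is the fixed group of the Frobenius endomorphism $\theta^{-1}\phi_r$. Put $q=r$ for ordinary types and $q=r^2/p$ otherwise. For $q>3$, the image of $\hat X[r]$ in $\bar X[r]=\ID({}^d\!X(q))$ is the simple group ${}^d\!X(q)$. So, with finitely many exceptions, the members of $\CC$ are the groups $Y$ with
\begin{equation}\label{class}
{}^d\!X(q)\le Y\le\pi(H[r]).
\end{equation}
The characteristic polynomials of elements of $\ID({}^d\!X(q))$ have coefficients in $\F_q$. For ordinary types this holds because $\theta$ preserves characteristic polynomials. For the others, the matrices themselves are fixed by $(\theta^{-1}\phi_r)^2=\phi_q$.

Given a representation $V$ of $\bar X$ over $\Z$ and an algebraically closed field $K$, call a subgroup $Y\le\bar X(K)$ \emph{general} if every $Y$-invariant subspace of $V\otimes K$ is $\bar X(K)$-invariant.

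\begin{thm}[Larsen--Pink {\cite[Theorem 0.6]{LP}}]\label{LP}
One can choose $V$ so that, for every prime $p$ and every finite general subgroup $Y\le\bar X(\Fb)$, there is a Frobenius endomorphism $F$ with $(\bar X^F)'\le Y\le\bar X^F$.
\end{thm}

Fix such a $V$. By the classification of Frobenius endomorphisms, $\bar X^F$ is conjugate to one of the groups $\ID({}^e\!X(q_0))$ described above, for some $e$ and $q_0$. The converse of Theorem \ref{LP} is elementary and known (cf.\ \cite[\S3]{LP}); we include a proof.

\begin{lemma}\label{conv}
For $q$ sufficiently large in terms of $X$, the group ${}^d\!X(q)$ is general.
\end{lemma}

\begin{proof}
Work in $\hat X(\Fb)$, with $F=\theta^{-1}\phi_r$, standard torus $T$ and standard maximal unipotent subgroups $U^\pm$. Let $L$ be the stabiliser of an $\hat X^F$-invariant subspace of $V\otimes\Fb$. The characters of $T$ that are trivial on $T^F$ form the image of $F-1$ \cite[\S3.2]{Car}, and $F$ acts on characters as an isometry multiplied by $q$ or $\sqrt q$. So for large $q$, distinct weights of $V$ remain distinct on $T^F$, and hence $T\le L$. The closed $T$-stable groups $L\cap U^\pm$ are therefore products of root subgroups \cite[14.4]{Bor}. They contain regular unipotent elements, since $(U^\pm)^F$ do \cite[\S5.1]{Car}. So $L$ contains the root subgroups of all simple roots and their negatives, and $L=\hat X(\Fb)$.
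\end{proof}

Fix $c$ such that each member of $\CC$ of order greater than $c$ is a general subgroup as in \eqref{class}.

\subsection{The ring of representations}\label{ring}

Let $G=\langle x_1,\dots,x_s\mid w_1,\dots,w_k\rangle$. Let $A$ be the coordinate ring of the closed subscheme of $H^s$, over $\Lambda$, defined by
\[
\pi(w_j(h_1,\dots,h_s))=1\qquad(1\le j\le k).
\]
This is a finitely generated commutative ring, and we can write down a presentation for it. In such a ring there are standard algorithms for ideal membership, elimination and minimal primes \cite{GTZ}.

Sending $x_i$ to $\pi(h_i)$ defines a homomorphism $G\to\bar X(A)$. For a ring homomorphism $\alpha:A\to B$, let $G_\alpha$ be the resulting image of $G$ in $\bar X(B)$. For a prime ideal $P$, let $G_P$ be the image in $\bar X(A/P)$. Then $G_\alpha\cong G_P$ if $P=\ker\alpha$, and $G_Q$ is a quotient of $G_P$ if $P\subseteq Q$.

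Applying $\theta$ to each $h_i$ induces an endomorphism $\sigma$ of $A$. We have $\sigma^d(a)=a$ for ordinary types, and $\sigma^2(a)=a^p$ otherwise. A homomorphism $\alpha:A\to\Fb$ corresponds to a tuple of elements of $H[r]$ if and only if
\begin{equation}\label{frob}
\alpha(\sigma a)=\alpha(a)^r\quad\text{for all }a\in A.
\end{equation}

Call a prime $P$ \emph{stable} if $\sigma(P)\subseteq P$, and \emph{general} if $G_P$ is general over an algebraic closure of the fraction field of $A/P$. Call it \emph{good} if it is both.

That $s$ given matrices generate a general subgroup is a first-order condition on their entries. By quantifier elimination for algebraically closed fields \cite[Chapter 9]{FJ}, we can compute $a_1,\dots,a_m\in A$ and a rule that determines whether $P$ is general from the set $\{i:a_i\in P\}$. Let $f_P\notin P$ be the product of the $a_i$ not in $P$. Then
\begin{equation}\label{open}
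\text{a prime $Q\supseteq P$ with $f_P\notin Q$ is general if and only if $P$ is.}
\end{equation}

\begin{lemma}\label{quot}
If $Y\in\CC$ is a quotient of $G$ and $|Y|>c$, then $Y\cong G_Q$ for some good prime $Q$.
\end{lemma}

\begin{proof}
Embed $Y$ as in \eqref{class}, and lift the images of the $x_i$ to $H[r]$. This gives $\alpha:A\to\Fb$ with $G_\alpha=Y$. Its kernel is stable by \eqref{frob}, and general by the choice of $c$.
\end{proof}

\begin{lemma}\label{find}
One can compute a finite, possibly empty, set $\mathcal P$ of good primes such that every good prime contains a member of $\mathcal P$.
\end{lemma}

\begin{proof}
Start with the list of minimal primes of $A$. If a prime $P$ on the list is not good, we can find $f\notin P$ that lies in every good prime containing $P$. Indeed, if $P$ is not stable, take $f=\sigma(a)$ for a suitable generator $a$ of $P$; and if $P$ is not general, take $f=f_P$, by \eqref{open}. Replace $P$ by the minimal primes over $P+(f)$, and repeat. At each stage every good prime contains a prime on the list. The process stops, since each step replaces a prime by finitely many strictly larger ones and $A$ has finite Krull dimension.
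\end{proof}

\begin{lemma}\label{schur}
If $A/P$ has characteristic $p>0$, then $G_P$ is infinite if and only if the characteristic polynomial of some element of $G_P$ has a coefficient transcendental over $\F_p$.
\end{lemma}

\begin{proof}
A matrix in characteristic $p$ has finite order if and only if its eigenvalues are algebraic over $\F_p$. By Schur's theorem \cite[4.9]{Weh}, a finitely generated periodic linear group is finite.
\end{proof}

\subsection{Specialisation}\label{spec}

The following is the converse to Lemma \ref{quot} that we need.

\begin{prop}\label{real}
Let $P$ be a good prime. If $A/P$ has characteristic $0$, or if $G_P$ is infinite, then $G$ has infinitely many quotients in $\CC$.
\end{prop}

Since $P$ is stable, $\sigma$ induces an endomorphism of $A/P$, which is injective because $\sigma^d$ is. We may invert any nonzero element $b$ while retaining $\sigma$, by inverting $b\,\sigma(b)\cdots\sigma^{d-1}(b)$. Let $B$ be the domain obtained from $A/P$ by inverting $f_P$ in this way. By \eqref{open}, $G_\alpha$ is a finite general subgroup for every homomorphism $\alpha$ from $B$ to a field $\Fb$. It remains to choose $\alpha$ well. For ordinary types we use Chebotarev's theorem in the following form.

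\begin{thm}[{\cite[Theorem 7]{Serre}}; see also {\cite[\S2]{JR}}]\label{cheb}
Let $B$ be a finitely generated domain of Krull dimension $n\ge1$, and $\sigma$ an automorphism of finite order with fixed ring $C$. Let $\mathcal M$ be the set of maximal ideals $\m$ of $C$ such that, for some maximal ideal $\mathfrak M$ of $B$ above $\m$,
\[
\sigma(b)\equiv b^{|C/\m|}\pmod{\mathfrak M}\quad\text{for all }b\in B.
\]
Then $\mathcal M$ has positive Dirichlet density. In particular, $\sum_{\m\in\mathcal M}|C/\m|^{-n}=\infty$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{real} for ordinary types]
If $B$ has characteristic $0$, let $R=\Z$. If it has characteristic $p$, let $R=\F_p[t]$, where $t$ is a transcendental coefficient given by Lemma \ref{schur}; if moreover $d=1$, adjoin $\F_{p^2}$ to $B$. As $\theta$ preserves characteristic polynomials, $R$ lies in the fixed ring $C$ of $\sigma$, which is finitely generated. Let $n=\dim B=\dim C$.

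We claim that $R\to C/\m$ is onto for infinitely many $\m\in\mathcal M$. By Noether normalisation, after inverting a nonzero $u\in R$ we may assume that $C$ is generated by finitely many elements, say $M$, as a module over a polynomial ring $R[1/u][y_1,\dots,y_{n-1}]$. A homomorphism $R\to\F_q$ then has at most $Mq^{n-1}$ extensions to $C$. So the ideals for which $R\to C/\m$ is not onto contribute at most
\[
M\sum_q \nu(q)/q
\]
to the sum in Theorem \ref{cheb}, where $\nu(q)$ counts the non-surjective homomorphisms $R\to\F_q$. If $R=\Z$, then $\nu(q)$ is $0$ for primes and $1$ for other prime powers. If $R=\F_p[t]$, then only powers of $p$ occur, and $\nu(q)\le2\sqrt q$. The series converges in both cases, and the claim follows.

Only finitely many ideals of $C$ have a given index. So for arbitrarily large $q$ we obtain $\alpha:B\to\Fb$ satisfying \eqref{frob} with $r=q$, and with $\alpha(R)=\alpha(C)=\F_q$. Put $Y=G_\alpha\le\pi(H[q])$. By Theorem \ref{LP}, $Y$ lies between $(\bar X^F)'$ and $\bar X^F$, where $\bar X^F$ is conjugate to some $\ID({}^e\!X(q_0))$. Now $\F_q=\alpha(R)$ is either a prime field, or is generated by a coefficient of the characteristic polynomial of an element of $Y$. Hence $\F_q\subseteq\F_{q_0}$.

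The type ${}^e\!X$ is ordinary. For otherwise $X$ is $B_2$, $G_2$ or $F_4$, so that $d=1$, and $q_0$ is an odd power of $2$ or $3$; but $q$ is then a large prime or, since we adjoined $\F_{p^2}$, an even power of $p$.

Consequently $|Y|\ge|{}^e\!X(q_0)|\ge\varepsilon q_0^{\,l}\ge\varepsilon q^l$ for some $\varepsilon>0$ depending only on $X$, while $|\bar X[q]|\le q^l$. So $Y\cap{}^d\!X(q)$ has index at most $1/\varepsilon$ in the simple group ${}^d\!X(q)$, and for large $q$ it is the whole of it. Thus $Y$ satisfies \eqref{class}, and $Y\in\CC$.
\end{proof}

\subsection{The Suzuki and Ree groups}\label{suz}

Here Chebotarev's theorem is replaced by the following result of Hrushovski, of which Varshavsky gave a geometric proof.

\begin{thm}[{\cite[Theorem 0.1]{Var}}, applied to the graph of $\psi$]\label{var}
Let $Z$ be a geometrically irreducible variety over a finite field $E$, and $\psi:Z\to Z$ a dominant $E$-morphism. For all large $n$ there is $z\in Z(\overline E)$ with $\psi(z)=\phi_{|E|^n}(z)$.
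\end{thm}

\begin{proof}[Proof of Proposition \ref{real} for the Suzuki and Ree types]
Now $B$ has characteristic $p$ and $G_P$ is infinite. Given $N$, choose $N$ distinct elements of $G_P$, and invert a nonzero entry of each of their differences. Then $|G_\alpha|\ge N$ for every $\alpha:B\to\Fb$.

Let $E$ be the algebraic closure of $\F_p$ in the fraction field of $B$. It is finite, and after inverting a further element we have $E\subseteq B$. Then $Z={\rm Spec}\,B$ is geometrically irreducible over $E$. For a suitable $j\ge0$, the injective endomorphism $b\mapsto\sigma(b)^{p^j}$ fixes $E$ pointwise, so it defines a dominant $E$-morphism $Z\to Z$. Theorem \ref{var} gives $\alpha:B\to\Fb$ satisfying \eqref{frob} with $r=|E|^n/p^j>1$. Hence $G_\alpha\le{}^2\!X(q)$, where $q=r^2/p$.

There are no outer diagonal automorphisms in these cases, so for large $N$ Theorem \ref{LP} shows that $G_\alpha$ is isomorphic to $X(q_0)$ or ${}^2\!X(q_0)$ for some power $q_0$ of $p$. For $X=B_2,G_2,F_4$, the order of $X(q_0)$ is divisible by $3$, $16$, $17$ respectively, and the order of ${}^2\!X(q)$ is not. So $G_\alpha\cong{}^2\!X(q_0)\in\CC$. As $N$ is arbitrary, the result follows.
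\end{proof}

\subsection{Deduction of Theorem \ref{main}}\label{ded}

The algorithm is as follows.
\begin{enumerate}
\item Compute the set $\mathcal P$ of Lemma \ref{find}. If $A/P$ has characteristic $0$ for some $P\in\mathcal P$, answer ``infinitely many''.
\item Otherwise, for each $P\in\mathcal P$, list the elements of $G_P$ by word length. Stop when some length yields no new element, or when a characteristic polynomial has a transcendental coefficient. In the second event, answer ``infinitely many''.
\item If every $G_P$ is finite, let $N$ be the maximum of $c$ and their orders. For each $Y\in\CC$ with $|Y|\le N$, test whether some generating $s$-tuple of $Y$ satisfies the relations of $G$. Output the groups for which one does.
\end{enumerate}
In step (2), transcendence of $t\in A/P$ is tested by computing the kernel of $\F_p[x]\to A/P$, $x\mapsto t$, and the listing stops by Lemma \ref{schur}. The answer ``infinitely many'' is correct by Proposition \ref{real}. By Lemmas \ref{quot} and \ref{find}, a quotient of $G$ in $\CC$ of order greater than $c$ is a quotient of $G_P$ for some $P\in\mathcal P$, so the list in step (3) is complete. This proves Theorem \ref{main}. \qed

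\section{Complements}\label{comp}

\subsection{Proof of Corollary \ref{twist}}

Apart from effectiveness, Sections \ref{ring}--\ref{suz} apply to any finitely generated group $G$, since $A$ is finitely generated however many relators there are. Form $A$ for the class ${\mathcal S}^1$, so that $H=\hat X$ and every prime is stable. A large quotient $Y\in{\mathcal Y}^d$ of $G$ is a general subgroup of some $\bar X(\Fb)$, by Lemma \ref{conv}. Lifting its generators to $\hat X(\Fb)$ shows that $Y\cong G_Q$ for a good prime $Q$. If the orders of these quotients are unbounded, then $G_P$ is infinite for some $P$ in the finite set $\mathcal P$. Now apply Proposition \ref{real}. \qed

\subsection{Fixed characteristic and primitive recursiveness}

Replacing $A$ by $A/pA$ gives Theorem \ref{main} for the members of $\CC$ in characteristic $p$.

To make the algorithm primitive recursive, note that the recursion in Lemma \ref{find} has depth at most $sl+2$. Two further points need attention.

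First, the search in step (2) can be bounded. Matrices of size $l$ satisfy a polynomial identity of degree $2l$. By Shirshov's height theorem \cite[Chapter 2]{KKR}, the $\F_p$-algebra generated by the images of the $x_i$ is spanned by products of at most $h$ powers of words of length at most $2l$, where $h$ is primitive recursive in $s$. So either one of these words has a transcendental coefficient in its characteristic polynomial, or we obtain a primitive recursive bound for $|G_P|$.

Second, we need only quantifier elimination and elimination theory over prime fields, which are primitive recursive \cite[Chapters 9, 19]{FJ}. Run Lemma \ref{find} in $A\otimes\Q$, choosing generators for all ideals in $A$. If a good prime appears, the answer is ``infinitely many''. If none does, the run rests on finitely many inclusions of zero sets in characteristic $0$: that some $a_i$ vanishes on the zero set of $P$, or that the zero set of an ideal is covered by those of its minimal primes. Quantifier elimination gives an integer $\Delta>0$ such that these inclusions hold in every characteristic not dividing $\Delta$, so no good primes occur in those characteristics. It remains to treat $A/pA$ for the primes $p$ dividing $\Delta$.

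\end{document}
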